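\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\nn}{\nonumber}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{S}}
\newcommand{\ow}{\mathbin{\overline{\wedge}}}
\newcommand{\tp}{\tilde{\p}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{emp}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\par\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\par\medskip}

\begin{document}
\title{The Second Variation and the Schouten-Nijenhuis Bracket
of Quasi-local Multi-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
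\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Liu and Zhang which expresses the
Schouten-Nijenhuis bracket of quasi-local multi-vectors in terms of super variables. We evaluate
the multi-vectors on a single local functional with odd coefficients. The difference between
the formula of Liu and Zhang and the Nijenhuis-Richardson bracket then becomes the skew-symmetric
part of the second variation of this functional, and so it vanishes. We also show, by one
argument for all degrees, that the description by super variables is faithful, and we recover the
invariance of infinite dimensional Jacobi structures under reciprocal transformations.
\end{abstract}

\tableofcontents

\section{Introduction}

Jacobi structures on finite dimensional manifolds go back to Kirillov \cite{kil} and
Lichnerowicz \cite{lich}. They are Lie brackets of functions which may involve the values of the
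functions as well as their differentials. Their counterpart for evolutionary PDEs was found by
Liu and Zhang \cite{LZ} in the study of reciprocal transformations. Ferapontov and Pavlov
\cite{FP} had shown that such a transformation adds to a Hamiltonian operator of hydrodynamic
type a nonlocal tail of the form
\[X^i\,\p_x^{-1}u^j_x+u^i_x\,\p_x^{-1}X^j.\]
The energy $E(F)$ of a local functional $F$ is a differential polynomial which satisfies
\[\p_x E(F)=-u^i_x\frac{\delta F}{\delta u^i},\]
so the associated bracket can be written without $\p_x^{-1}$. This led Liu and Zhang to the
\emph{quasi-local multi-vectors}, the alternating maps of local functionals that are built
from variational derivatives and energies.

The theory rests on the main theorem of \cite{LZ} (Theorem 2.4.5 there; we follow the arXiv
version of October 2009). Represent the variational derivatives by odd variables $\theta_i$, and
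the energy by one more odd variable $\zeta$. The theorem says that the Nijenhuis-Richardson
bracket \cite{NR} of a quasi-local $p$-vector and a quasi-local $q$-vector, with densities $P$
and $Q$, is again quasi-local and has the density
\begin{equation}\label{bra}
[P,Q]_{pr}=\delta^i(P)\delta_i(Q)+(-1)^p\delta_i(P)\delta^i(Q)
+\p_\zeta(P)\hat E(Q)+(-1)^p\hat E(P)\p_\zeta(Q).
\end{equation}
Here $\delta_i,\delta^i$ are the variational derivatives in $u^i,\theta_i$, and $\hat E$ is an
extension of the energy operator, see \eqref{Ehat}.

For local multi-vectors only the first two terms are present, and one gets the bracket of
Getzler \cite{Ge} and of Kersten, Krasil'shchik and Verbovetsky \cite{KKV}. Other descriptions of
the local bracket are studied in \cite{DK, KR}. Lorenzoni and Vitolo \cite{LV} proposed a
computational formula for general weakly nonlocal operators, and Lorenzoni, Shadrin and Vitolo
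\cite{LSV} identified it with \eqref{bra} for tails of the above form. The only proof of the
theorem itself that we know is the original one. It develops a calculus of higher momentum and
higher energy operators, and derives formulae for their compositions with the help of a lemma on
differential operators with constant values. These formulae are used to check the theorem for
$p=q=1$ in three cases. The general case is then reached through an identity among first order
operators on the algebra of super variables.

The purpose of the present paper is to give a proof which needs none of these steps. It consists
of the following three observations:
\begin{itemize}
\item The expression $X^i\delta_i(f)+h\,E(f)$ is the first variation of $\int f\,dx$ when both
$u$ and $dx$ are varied. Such variations form a Lie algebra, hence the second variation is
symmetric.
\item All the values of a multi-vector $Q$ are contained in the single substitution
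$\theta_i=\delta_i(f)$, $\zeta=E(f)$, where $f$ has odd constant coefficients.
\item By the chain rule, the first variation of the result of this substitution is the sum of
two terms of \eqref{bra} and of a second variation of $f$. The latter cancels in the bracket.
\end{itemize}

The first variation formula is classical, and it appears in the form we need in \cite{LZ}. When
$dx$ is not varied, the symmetry of the second variation is the Helmholtz condition, and its use
to cancel terms in the Jacobi identity is standard \cite{olver}. The finite dimensional model of
our argument is the fact that the commutator of two Hamilton-Jacobi flows $f_t=H(u,df)$ is
governed by the canonical bracket of their Hamiltonians; see Voronov \cite{Vo}, who works on
supermanifolds and also uses functions depending on auxiliary odd constants. What we add is that
this mechanism survives the variation of $dx$, and that it produces exactly the operator $\hat E$.
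We also replace the case by case proof in \cite{LZ} that a multi-vector determines its density up
to a total derivative by a uniform one. No result of \cite{LZ} is assumed.

The paper is organized as follows. In Section 2 we compute the first and second variations,
identify the quasi-local multi-vectors with functionals of the super variables
(Theorem \ref{thm-inj}), and prove the main theorem (Theorem \ref{thm-main}). In Section 3 we
deduce that reciprocal transformations preserve Jacobi structures. Section 4 contains some
final remarks.

\section{Quasi-local multi-vectors and their bracket}

\subsection{Differential polynomials}

Let $M$ be a domain with coordinates $u^i=u^{i,0}$, $i=1,\dots,n$. We denote by $\A$ the
completion of $C^\infty(M)[u^{i,s}\,|\,s\ge1]$ w.r.t. the gradation $\deg u^{i,s}=s$, and we put
$\p_{i,s}=\p/\p u^{i,s}$. With summation over repeated indices, the total derivative, the
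variational derivatives and the energy operator are
\[\p=u^{i,s+1}\p_{i,s},\quad \delta_i=\sum_{t\ge0}(-\p)^t\p_{i,t},\quad
E=\sum_{\alpha\ge1,\,t\ge0}u^{i,\alpha}(-\p)^t\p_{i,\alpha+t}-1.\]
The space of local functionals is $\F=\A/\p\A$, and the class of $f$ is written $\int f\,dx$.
In every algebra on which $\p$ acts, $f\sim g$ means that $f-g$ is a total derivative.
The multilinear operations of this section are homogeneous, so identities among them need only
be checked on homogeneous elements, for which all sums are finite.

The \emph{jet order} of a polynomial $g$ is the least $m\ge0$ such that $g$ depends only on the
$u^{i,s}$ with $s\le m$. If $m\ge1$, then $\p g$ has jet order $m+1$ and is affine in the
$u^{i,m+1}$. Therefore:
\begin{itemize}
\item[($*$)] A total derivative of jet order $m\ge1$ is affine in the variables $u^{i,m}$.
A total derivative of jet order at most one has the form $A_i(u)u^{i,1}$.
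\end{itemize}
This gives the following standard fact.

\begin{lem}\label{lem-nd}
If $a\in\A$ and $ab\sim0$ for all $b\in\A$, then $a=0$.
\end{lem}
\begin{prf}
We may assume that $a$ is homogeneous. Take $b=(u^{1,m})^2$ with $m$ larger than the jet order
of $a$, and apply ($*$).
\end{prf}

Let $\Lambda$ be the exterior algebra on odd constants $\e_1,\e_2,\dots$, and let
$\A_\Lambda=\Lambda\otimes\A$. The above operators and the integral are extended
$\Lambda$-linearly.

\subsection{The first and the second variation}

\begin{dfn}
A variation is a collection $V=(X^i,h)$ of $n+1$ even elements of $\A_\Lambda$. We denote by
$D_V=X^{i,s}\p_{i,s}$ the unique vector field such that
\begin{equation}\label{DV}
D_V(u^i)=X^i,\quad [D_V,\p]=h\,\p,
\end{equation}
that is, $X^{i,0}=X^i$ and $X^{i,s+1}=\p X^{i,s}+h\,u^{i,s+1}$. We put $L_V=D_V-h$.
\end{dfn}

One may think of $L_V(f)\,dx$ as the change of $f\,dx$ when $u^i$ changes by $X^i$ and $dx$ by
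$-h\,dx$. Since $L_V\p=\p D_V$, the operator $L_V$ preserves total derivatives.

For $w\in\A_\Lambda$, induction on $s$ gives
$D_V\p^s w=\p^sD_Vw+\sum_{\alpha=1}^s\p^{s-\alpha}(h\,\p^\alpha w)$. Integrating by parts, we
obtain for any finite sequence $c_s\in\A_\Lambda$
\begin{equation}\label{ibp}
\sum_{s\ge0}D_V(\p^sw)\,c_s\sim D_V(w)\sum_{t\ge0}(-\p)^tc_t
+h\sum_{\alpha\ge1,\,t\ge0}\p^\alpha(w)\,(-\p)^tc_{\alpha+t}.
\end{equation}

\begin{lem}\label{lem-first}
For any variation $V=(X^i,h)$ and any $f\in\A_\Lambda$ we have
\begin{equation}\label{first}
L_V(f)\sim X^i\delta_i(f)+h\,E(f).
\end{equation}
Moreover, $\delta_i\p=0$, $E\p=0$ and $\p E=-u^{i,1}\delta_i$.
\end{lem}
\begin{prf}
To get \eqref{first}, take $w=u^i$, $c_s=\p_{i,s}f$ in \eqref{ibp} and sum over $i$. Since
$L_V(\p f)\sim0$ for every $V$, Lemma \ref{lem-nd} yields $\delta_i\p=E\p=0$. For $b\in\A$
consider the variation
\begin{equation}\label{trivial}
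V_b=(b\,u^{i,1},\,-\p b).
\end{equation}
By \eqref{DV} we have $D_{V_b}=b\,\p$, so $L_{V_b}(f)=\p(bf)$. Thus \eqref{first} gives
$b\,(u^{i,1}\delta_if+\p Ef)\sim0$, and the last identity also follows from Lemma \ref{lem-nd}.
\end{prf}

\begin{lem}\label{lem-second}
For any $f\in\A_\Lambda$, the second variation
\[H_f(V,W)=\int\left(Y^iL_V(\delta_if)+k\,D_V(Ef)\right)dx\]
is symmetric in $V=(X^i,h)$ and $W=(Y^i,k)$.
\end{lem}
\begin{prf}
From \eqref{DV} we get
\[[[D_V,D_W],\p]=[D_V,k\,\p]-[D_W,h\,\p]=(D_Vk-D_Wh)\,\p.\]
Hence $[D_V,D_W]=D_U$ and $[L_V,L_W]=L_U$, where
\[U=(D_VY^i-D_WX^i,\ D_Vk-D_Wh).\]
Since $L_V$ preserves total derivatives, \eqref{first} and the Leibniz rule give
\begin{align*}
\int L_VL_W(f)\,dx&=\int L_V\left(Y^i\delta_if+k\,Ef\right)dx\\
&=\int\left(D_V(Y^i)\,\delta_if+(D_Vk-hk)\,Ef\right)dx+H_f(V,W).
\end{align*}
Subtract the same equation with $V$ and $W$ exchanged. The left hand side becomes
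$\int L_U(f)\,dx$. By \eqref{first}, the right hand side becomes
$\int L_U(f)\,dx+H_f(V,W)-H_f(W,V)$. This proves the lemma.
\end{prf}

\begin{emp}
If $f$ and the components of $V,W$ belong to $C^\infty(M)$, then $Ef=-f$, and $H_f(V,W)$ has the
visibly symmetric density
\[X^iY^j\frac{\p^2f}{\p u^i\p u^j}-(h\,Y^i+k\,X^i)\frac{\p f}{\p u^i}.\]
\end{emp}

\subsection{Super variables}

We now recall the objects defined in \cite{LZ}. Let $\T=\bigoplus_{p\ge0}\T^p$ be the algebra
obtained by adjoining to $\A$ odd variables $\theta_i^s$ $(s\ge0$, $\theta_i=\theta_i^0)$ and
$\zeta$. Here $p$ is the degree in the odd variables, and each $\T^p$ is completed w.r.t. the
gradation extended by $\deg\theta_i^s=s$, $\deg\zeta=0$. We extend the derivation $\p$ by
\[\p\theta_i^s=\theta_i^{s+1},\quad \p\zeta=-u^{i,1}\theta_i,\]
and put $\E^p=\T^p/\p\T^p$. Let $\p^i_s,\p_\zeta$ be the left derivatives w.r.t.
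$\theta_i^s,\zeta$. With the extended $\p$ we define on $\T$ the operators
\begin{align}
&\delta_i=\sum_{t\ge0}(-\p)^t\p_{i,t},\quad \delta^i=\sum_{t\ge0}(-\p)^t\p^i_t,\nn\\
&E=\sum_{\alpha\ge1,\,t\ge0}\left(u^{i,\alpha}(-\p)^t\p_{i,\alpha+t}
+\theta_i^\alpha(-\p)^t\p^i_{\alpha+t}\right)-1,\quad
\hat E=E+\theta_i\delta^i.\label{Ehat}
\end{align}

The odd variables act on $f\in\A_\Lambda$ by $\theta_i^s(f)=\p^s\delta_if$ and $\zeta(f)=Ef$.
If $P=a\,\xi_1\cdots\xi_p$, where $a\in\A$ and the $\xi_j$ are odd variables, we put
\[P(f_1,\dots,f_p)=a\,\det\left(\xi_j(f_l)\right),\quad f_1,\dots,f_p\in\A,\]
and we extend this definition linearly to $\T^p$. Expansion of the determinant along the first
column and integration by parts give
\begin{equation}\label{column}
P(g,f_2,\dots,f_p)\sim(\delta^iP)(f_2,\dots,f_p)\,\delta_ig+(\p_\zeta P)(f_2,\dots,f_p)\,Eg.
\end{equation}

For an \emph{odd} element $f\in\A_\Lambda$, let $P\mapsto P[f]$ be the $\A$-linear algebra
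homomorphism $\T\to\A_\Lambda$ which sends each odd variable $\xi$ to $\xi(f)$. It commutes with
$\p$, because $\p E=-u^{i,1}\delta_i$ on $\A_\Lambda$. If $f=\e_1f_1+\dots+\e_mf_m$ with
$f_l\in\A$, then
\begin{equation}\label{gen}
P[f]=\sum_{|I|=p}\e_I\,P(f_I),
\end{equation}
where $I=(l_1<\dots<l_p)$, $\e_I=\e_{l_1}\cdots\e_{l_p}$ and $f_I=(f_{l_1},\dots,f_{l_p})$.
In particular, the map $P\mapsto P(f_1,\dots,f_p)$ also commutes with $\p$.

Let $\V^p$ be the space of alternating $p$-linear maps from $\F$ to $\F$, with $\V^0=\F$.
Spaces with a negative index are zero. The last remark and the identities $\delta_i\p=E\p=0$ on
$\A$ justify the following definition.

\begin{dfn}
The map $\jmath:\E^p\to\V^p$ is given by
\[\jmath\left(\int P\,dx\right)(F_1,\dots,F_p)=\int P(f_1,\dots,f_p)\,dx,\quad
F_l=\int f_l\,dx.\]
The elements of its image are called quasi-local $p$-vectors.
\end{dfn}

\begin{thm}[{\cite[Theorem 2.3.3]{LZ}}]\label{thm-inj}
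The map $\jmath$ is injective.
\end{thm}

For the proof we need two lemmas, each of which comes from a choice of test functions.

\begin{lem}\label{lem-point}
If $R\in\T^r$ and $R(f_1,\dots,f_r)=0$ for all $f_l\in C^\infty(M)$, then $R=0$.
\end{lem}
\begin{prf}
We may assume that $R$ is homogeneous. Fix a point of the jet space, lying over $u_0\in M$, at
which the vector $v=(u^{i,1})$ is nonzero. At this point the odd variables define linear forms
$f\mapsto\xi(f)$ on $C^\infty(M)$. We claim that these forms are linearly independent. The form
$\zeta(f)=-f(u_0)$ is nonzero, so a nontrivial relation would read
\[c\,\zeta(f)+\sum_{s\le t}c^i_s\,\theta_i^s(f)=0,\quad c_t=(c^i_t)\ne0.\]
Choose a linear function $\ell$ on $\R^n$ with $\ell(v)\ne0$ and $\ell(c_t)\ne0$. For
$f=\ell(u-u_0)^{t+1}$ the left hand side equals $(t+1)!\,\ell(c_t)\,\ell(v)^t\ne0$, which proves
the claim. The exterior monomials in independent linear forms are independent, so the
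coefficients of $R$ vanish wherever $v\ne0$. By continuity they vanish everywhere.
\end{prf}

\begin{lem}\label{lem-null}
Let $X^i,h\in\A$. If $X^i\delta_if+h\,Ef\sim0$ for all $f\in\A$, then $(X^i,h)$ is one of the
variations $V_b$ of \eqref{trivial}.
\end{lem}
\begin{prf}
Taking $f=1$ we get $h\sim0$. Every $V_b$ satisfies the hypothesis, so after subtracting one of
them we may assume that $h=0$, and then that the $X^i$ are homogeneous of the same degree. We
must show that $X^i=c\,u^{i,1}$ with $\p c=0$.

For $\lambda\in\R^n$ put $f=\exp(\lambda_iu^i)$, $X_\lambda=\lambda_iX^i$ and
$v_\lambda=\lambda_iu^{i,1}$. Then $fX_\lambda\sim0$, so
\begin{equation}\label{exp}
0=f^{-1}\delta_j(fX_\lambda)=\lambda_jX_\lambda+\sum_{s\ge0}(-\p-v_\lambda)^s\p_{j,s}X_\lambda.
\end{equation}
This is a polynomial identity in $\lambda$. Let $m$ be the largest jet order of the $X^i$.
If $m\ge2$, the part of degree $m+1$ in $\lambda$ is $(-v_\lambda)^m\p_{j,m}X_\lambda$, which is
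nonzero for some $j$. Hence $m\le1$.

The choice $f=u^i$ gives $X^i\sim0$, so $X^i=A^i_l(u)u^{l,1}$ by ($*$). The quadratic part of
\eqref{exp} now reads $\lambda_j\lambda_iA^i_l=\lambda_l\lambda_iA^i_j$. Thus every nonzero
$\lambda$ is a left eigenvector of $A$, and $X^i=c(u)\,u^{i,1}$. Finally, $f=(u^{1,1})^2$ gives
\[0\sim-2c\,u^{1,1}u^{1,2}\sim\p(c)\,(u^{1,1})^2,\]
and $\p c=0$ by ($*$).
\end{prf}

\begin{prfn}{Theorem \ref{thm-inj}}
For $p=0$ the map is the identity. Let $p\ge1$ and $\jmath(\int P\,dx)=0$, and put
$X^i=\delta^iP$, $h=\p_\zeta P$. By \eqref{column} and Lemma \ref{lem-null}, the value of
$(X^i,h)$ on any $f_2,\dots,f_p$ has the form $(b\,u^{i,1},-\p b)$. So the relations
\[u^{1,1}X^i=u^{i,1}X^1,\quad (u^{1,1})^2h=u^{1,2}X^1-u^{1,1}\p X^1\]
hold after every such evaluation, and by Lemma \ref{lem-point} they hold in $\T^{p-1}$. The
second relation shows that $u^{1,1}$ divides $X^1$, say $X^1=u^{1,1}B$. The two relations then
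become $X^i=u^{i,1}B$ and $h=-\p B$. By Euler's identity in the odd variables,
\[p\,P=\theta_i^s\p^i_sP+\zeta\,\p_\zeta P\sim\theta_iX^i+\zeta h
=u^{i,1}\theta_iB-\zeta\,\p B=-\p(\zeta B).\]
Thus $\int P\,dx=0$.
\end{prfn}

\subsection{The bracket formula}

For $P\in\V^p$ and $Q\in\V^q$ put
\[(P\ow Q)(F_1,\dots,F_{p+q-1})=\sum\mathrm{sgn}(J,I)\,P(Q(F_J),F_I),\]
where the sum is over the partitions of $(1,\dots,p+q-1)$ into increasing sequences $J$, $I$ of
lengths $q$, $p-1$; it is empty if $p=0$. With the signs used in \cite{LZ}, the
Nijenhuis-Richardson bracket is
\begin{equation}\label{NR}
[P,Q]=(-1)^{(p+1)q}P\ow Q+(-1)^pQ\ow P.
\end{equation}
Its basic properties hold with any vector space in place of $\F$. We recall their verification
from \cite{LZ}.

\begin{lem}\label{lem-NR}
For $P\in\V^p$, $Q\in\V^q$, $R\in\V^r$ and $F,F_2,\dots,F_p\in\F$ we have
\begin{align}
&[P,F](F_2,\dots,F_p)=P(F,F_2,\dots,F_p),\label{nr1}\\
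&[P,Q]=(-1)^{pq}[Q,P],\label{nr2}\\
&(-1)^{pr}[[P,Q],R]+(-1)^{qp}[[Q,R],P]+(-1)^{rq}[[R,P],Q]=0.\label{nr3}
\end{align}
\end{lem}
\begin{prf}
The first two identities are immediate from \eqref{NR}. Write $P'=[P,F]$. Separating the
partitions with $1\in J$ from those with $1\in I$, we get
$(P\ow Q)'=P\ow Q'+(-1)^{q+1}P'\ow Q$, and hence
\[[P,Q]'=-[P',Q]-(-1)^p[P,Q'].\]
This is \eqref{nr3} for $r=0$. The left hand side $K(P,Q,R)$ of \eqref{nr3} is cyclically
symmetric, so it remains to treat $p,q,r\ge1$. The same rule gives
\[K(P,Q,R)'=(-1)^rK(P',Q,R)+(-1)^pK(P,Q',R)+(-1)^qK(P,Q,R')\]
for every $F$, and we conclude by induction on $p+q+r$.
\end{prf}

We can now state the main theorem.

\begin{thm}[{\cite[Theorem 2.4.5]{LZ}}]\label{thm-main}
With $[P,Q]_{pr}$ given by \eqref{bra}, the formula
\[\left[\int P\,dx,\int Q\,dx\right]=\int[P,Q]_{pr}\,dx\]
defines a bilinear map $\E^p\times\E^q\to\E^{p+q-1}$ for all $p,q\ge0$. The embedding $\jmath$
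takes it to the Nijenhuis-Richardson bracket, and it satisfies \eqref{nr1}--\eqref{nr3}.
\end{thm}

The operator $\hat E$ enters the proof through the following form of the chain rule.

\begin{lem}\label{lem-chain}
For any $Q\in\T$, any odd $f\in\A_\Lambda$ and any variation $V=(X^i,h)$,
\begin{align*}
L_V(Q[f])\sim{}&X^i\,(\delta_iQ)[f]+h\,(\hat EQ)[f]\\
&+L_V(\delta_if)\,(\delta^iQ)[f]+D_V(Ef)\,(\p_\zeta Q)[f].
\end{align*}
\end{lem}
\begin{prf}
Since $D_V$ is an even derivation,
\begin{align*}
L_V(Q[f])={}&D_V(\p^su^i)\,(\p_{i,s}Q)[f]+D_V(\p^s\delta_if)\,(\p^i_sQ)[f]\\
&+D_V(Ef)\,(\p_\zeta Q)[f]-h\,Q[f].
\end{align*}
Apply \eqref{ibp} to the first sum with $w=u^i$, and to the second with $w=\delta_if$. As the
substitution commutes with $\p$, the result is
\[X^i(\delta_iQ)[f]+h\,(EQ)[f]+D_V(\delta_if)\,(\delta^iQ)[f]+D_V(Ef)\,(\p_\zeta Q)[f].\]
In the third term write $D_V=L_V+h$. The extra summand is $h\,(\theta_i\delta^iQ)[f]$, and it
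turns $E$ into $\hat E$.
\end{prf}

\begin{prfn}{Theorem \ref{thm-main}}
Let $P\in\T^p$, $Q\in\T^q$, and write $\bar P=\jmath(\int P\,dx)$, $\bar Q=\jmath(\int Q\,dx)$.
By Theorem \ref{thm-inj} and Lemma \ref{lem-NR}, all the assertions, including the independence
of the choice of densities, follow from the identity
\begin{equation}\label{goal}
\jmath\left(\int[P,Q]_{pr}\,dx\right)=[\bar P,\bar Q].
\end{equation}
Both sides are zero if $p=q=0$. Otherwise let $m=p+q-1$, take $F_l=\int f_l\,dx\in\F$ for
$l=1,\dots,m$, and put $f=\e_1f_1+\dots+\e_mf_m$. Define
\begin{align*}
S(P,Q)&=\int\Big((\delta^iP)[f]\;(\delta_iQ)[f]+(\p_\zeta P)[f]\;(\hat EQ)[f]\Big)dx,\\
T(P,Q)&=\int\Big((\delta^iP)[f]\;\delta_i(Q[f])+(\p_\zeta P)[f]\;E(Q[f])\Big)dx.
\end{align*}
By \eqref{bra} and \eqref{gen},
\[S(P,Q)+(-1)^{pq}S(Q,P)=\e_1\cdots\e_m\int[P,Q]_{pr}(f_1,\dots,f_m)\,dx.\]
On the other hand, \eqref{gen} and \eqref{column} give
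\begin{align*}
T(P,Q)&=\sum_{|I|=p-1,\ |J|=q}\e_I\e_J\,\bar P(\bar Q(F_J),F_I)\\
&=(-1)^{(p+1)q}\,\e_1\cdots\e_m\,(\bar P\ow\bar Q)(F_1,\dots,F_m),
\end{align*}
so that
\[T(P,Q)+(-1)^{pq}T(Q,P)=\e_1\cdots\e_m\,[\bar P,\bar Q](F_1,\dots,F_m).\]
Thus, with $\Delta=T-S$, we have to show that $\Delta(P,Q)+(-1)^{pq}\Delta(Q,P)=0$.

Put $\mu=1$ if $p$ is odd and $\mu=\e_{m+1}$ if $p$ is even. Likewise put $\nu=1$ if $q$ is odd
and $\nu=\e_{m+2}$ if $q$ is even. Then
\[V=\left(\mu\,(\delta^iP)[f],\ \mu\,(\p_\zeta P)[f]\right),\quad
W=\left(\nu\,(\delta^iQ)[f],\ \nu\,(\p_\zeta Q)[f]\right)\]
have even components, so they are variations. By \eqref{first} we have
$\mu\,T(P,Q)=\int L_V(Q[f])\,dx$. The first two terms in Lemma \ref{lem-chain} integrate to
$\mu\,S(P,Q)$, hence
\[\mu\,\Delta(P,Q)=\int\Big(L_V(\delta_if)\,(\delta^iQ)[f]+D_V(Ef)\,(\p_\zeta Q)[f]\Big)dx.\]
In each product the first factor is odd and the second has the parity of $q-1$. Exchanging them
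and multiplying by $\nu$ on the left, we obtain the first of the equations
\[\nu\mu\,\Delta(P,Q)=(-1)^{q-1}H_f(V,W),\quad \mu\nu\,\Delta(Q,P)=(-1)^{p-1}H_f(W,V).\]
The second follows by exchanging the roles of $P$ and $Q$. Since
$\nu\mu=(-1)^{(p-1)(q-1)}\mu\nu$, Lemma \ref{lem-second} gives
\[\nu\mu\,\big(\Delta(P,Q)+(-1)^{pq}\Delta(Q,P)\big)=(-1)^{q-1}\big(H_f(V,W)-H_f(W,V)\big)=0.\]
The constants $\e_{m+1},\e_{m+2}$ do not occur in $\Delta$, so the factor $\nu\mu$ can be
dropped. This proves \eqref{goal} and the theorem.
\end{prfn}

\section{Jacobi structures}

\subsection{Invariance under reciprocal transformations}

From now on we identify $\E^p$ with its image in $\V^p$. A Jacobi structure is an element
$P\in\E^2$ with $[P,P]=0$. For completeness we derive the invariance of this notion, which is the
principal application of Theorem \ref{thm-main}. The argument is that of
\cite[Section 2.6]{LZ}, and it needs only the formulae obtained above.

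Let $\rho\in\A$ be invertible, with degree zero part $\rho_0$. Put $\tp=\rho^{-1}\p$ and
$\tilde u^{i,s}=\tp^su^i$. The lowest degree part of $\tilde u^{i,s}$ is $\rho_0^{-s}u^{i,s}$
plus terms of smaller jet order, so the $\tilde u^{i,s}$ are again coordinates on $\A$. We mark
with a tilde the objects of Section 2 constructed from them. The isomorphism
\[\F\to\tilde\F,\quad \int f\,dx\mapsto\int\rho^{-1}f\,d\tilde x\]
induces isomorphisms $\Phi:\V^p\to\tilde\V^p$, which form the reciprocal transformation defined
by $\rho$. They preserve the bracket \eqref{NR}, as the latter involves only the linear structure
of $\F$. Define an $\A$-linear algebra homomorphism $\hat\Phi:\T\to\tilde\T$ by
\begin{align*}
\hat\Phi(\theta_i^s)&=(\rho\tp)^s\Big(\rho\,\tilde\theta_i
-\sum_{t\ge0}(-\rho\tp)^t\big(\p_{i,t}(\rho)\,\tilde\zeta\big)\Big),\\
\hat\Phi(\zeta)&=\rho\,\tilde\zeta
-\sum_{\alpha\ge1,\,t\ge0}u^{i,\alpha}(-\rho\tp)^t\big(\p_{i,\alpha+t}(\rho)\,\tilde\zeta\big).
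\end{align*}

\begin{thm}[{\cite[Theorem 2.6.3]{LZ}}]\label{thm-reci}
The map $\Phi$ restricts to an isomorphism $\E^p\to\tilde\E^p$, given by
$\Phi(\int P\,dx)=\int\rho^{-1}\hat\Phi(P)\,d\tilde x$.
\end{thm}
\begin{prf}
Let $V=(X^i,h)$ have components in $\A$. Then $[D_V,\tp]=\tilde h\,\tp$ with
$\tilde h=h-\rho^{-1}D_V\rho$, so $D_V=\tilde D_{\tilde V}$ for $\tilde V=(X^i,\tilde h)$.
For $f=\rho\tilde f$ we have $L_V(f)=\rho\,\tilde L_{\tilde V}(\tilde f)$. Applying \eqref{first}
on both sides, and using $\rho\,\tp=\p$, we get
\[X^i\delta_if+h\,Ef\sim X^i\rho\,\tilde\delta_i\tilde f+h\rho\,\tilde E\tilde f
-D_V(\rho)\,\tilde E\tilde f.\]
Transform the last term by \eqref{ibp} with $w=u^i$ and
$c_s=\p_{i,s}(\rho)\,\tilde E\tilde f$. By Lemma \ref{lem-nd} we may compare the coefficients of
$X^i$ and of $h$, which shows that $\xi(f)=\hat\Phi(\xi)(\tilde f)$ for every odd variable $\xi$.
Therefore $P[f]=\hat\Phi(P)[\tilde f]$ for odd $f\in\A_\Lambda$, and the formula for $\Phi$
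follows from \eqref{gen}. The same argument applies to $\Phi^{-1}$, which is the reciprocal
transformation defined by $\rho^{-1}$.
\end{prf}

Theorems \ref{thm-main} and \ref{thm-reci} have the following immediate consequence.

\begin{cor}
Reciprocal transformations preserve the bracket defined by \eqref{bra}. In particular, they take
Jacobi structures to Jacobi structures.
\end{cor}

\section{Conclusion}

We have derived the bracket formula of Liu and Zhang, for multi-vectors of all degrees at once,
from the integration by parts \eqref{ibp} and the closure of the operators $L_V$ under
commutators. The symmetry of $H_f$ takes the place of the formulae of \cite{LZ} for the
compositions of higher Euler and energy operators with $\delta_j$ and $E$. These compositions
never have to be computed, since they enter the bracket only through $H_f(V,W)-H_f(W,V)$.

The proof also accounts for the summand $\theta_i\delta^i$ of $\hat E$. The chain rule varies
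$\delta_if$ as a function, by $D_V$. The symmetric second variation varies it as a density, by
$L_V$. The summand is the difference between the two.

Our argument uses the fact that $u^{i,1}\delta_if$ has a local primitive for every $f$. The more
general weakly nonlocal operators of \cite{LV} do not act on all local functionals, and it would
be interesting to find a space of functionals on which their bracket admits a similar proof.

\begin{thebibliography}{99}

\bibitem{DK} A. De Sole, V. G. Kac, The variational Poisson cohomology,
Jpn. J. Math. 8 (2013), 1--145; arXiv:1106.0082.

\bibitem{FP} E. V. Ferapontov, M. V. Pavlov, Reciprocal transformations of Hamiltonian operators
of hydrodynamic type: nonlocal Hamiltonian formalism for linearly degenerate systems,
J. Math. Phys. 44 (2003), 1150--1172.

\bibitem{Ge} E. Getzler, A Darboux theorem for Hamiltonian operators in the formal calculus of
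variations, Duke Math. J. 111 (2002), 535--560.

\bibitem{KKV} P. Kersten, I. Krasil'shchik, A. Verbovetsky, Hamiltonian operators and
$\ell^*$-coverings, J. Geom. Phys. 50 (2004), 273--302.

\bibitem{kil} A. A. Kirillov, Local Lie algebras, Russian Math. Surveys 31 (1976), no. 4, 55--75.

\bibitem{KR} A. V. Kiselev, S. Ringers, A comparison of definitions for the Schouten bracket on
jet spaces, arXiv:1208.6196.

\bibitem{lich} A. Lichnerowicz, Les vari\'et\'es de Jacobi et leurs alg\`ebres de Lie associ\'ees,
J. Math. Pures Appl. 57 (1978), 453--488.

\bibitem{LZ} S.-Q. Liu, Y. Zhang, Jacobi structures of evolutionary partial differential
equations, Adv. Math. 227 (2011), 73--130; arXiv:0910.2085.

\bibitem{LSV} P. Lorenzoni, S. Shadrin, R. Vitolo, Miura-reciprocal transformations and
localizable Poisson pencils, arXiv:2301.04475.

\bibitem{LV} P. Lorenzoni, R. Vitolo, Weakly nonlocal Poisson brackets, Schouten brackets and
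supermanifolds, J. Geom. Phys. 149 (2020), 103573; arXiv:1909.07695.

\bibitem{NR} A. Nijenhuis, R. W. Richardson, Deformations of Lie algebra structures,
J. Math. Mech. 17 (1967), 89--105.

\bibitem{olver} P. J. Olver, Applications of Lie Groups to Differential Equations, 2nd ed.,
Springer, New York, 1993.

\bibitem{Vo} Th. Th. Voronov, ``Nonlinear pullbacks'' of functions and $L_\infty$-morphisms for
homotopy Poisson structures, J. Geom. Phys. 111 (2017), 94--110; arXiv:1409.6475.

\end{thebibliography}

\end{document}
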